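# Nonergodic extended phase of light at every density in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has suggested that waves scattered by random point dipoles in three dimensions have quasimodes that are extended but not ergodic. We prove that such quasimodes exist for electromagnetic waves in the thermodynamic limit, at every density, with no disorder other than the positions. They lie in the far red wing of the spectrum and arise from the hybridization of close pairs, which are usually regarded as localized. In a ball of radius $R$, at a detuning of $E\simeq(kR)^{1-s}$ half-linewidths with $s>0$ small, every quasimode in an explicit window of the complex plane occupies about $(kR/E)^4$ atoms. The window contains a diverging number of modes, and their fractal dimensions are $D_q=\frac43s+O(s^2)$ for all $q\ge1$.

*Introduction—* How a wave crosses a disordered medium depends on the spatial structure of its modes. Ergodic modes fill the sample, whereas Anderson-localized modes occupy a bounded region [1,2]. Between them lie nonergodic extended (NEE) modes, which occupy $N^D$ of the $N$ sites, with $0<D<1$. Light among point dipoles in three dimensions (3D) is a natural place to look for them, since simulations show no localization transition there [3].

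An NEE phase was predicted in the Rosenzweig–Porter ensemble [4] and has been proved for it and for related mean-field matrices [5,6]. De Tomasi and Khaymovich argued that it survives non-Hermitian hopping if the diagonal disorder is real, but not if it is generically complex [7]. These models have independent matrix elements. In real space, multifractal states have been found numerically for static $1/r^3$ hopping [8].

Prado, Bachelard, Kaiser and Pinheiro recently reported an NEE phase for the Green's matrix of random point scatterers [9]. Fitting data for up to about $10^4$ scatterers near resonance, they found fractal dimensions below one above a threshold density. This leaves two questions. The first is whether the model has any NEE modes as $N\to\infty$, which finite-size fits cannot decide. The second is which mechanism produces them, and with what exponent.

In this Letter we answer both questions for light, in a different part of the spectrum. Close pairs of atoms give rise to proximity resonances [10,11], whose frequencies act as an inhomogeneous broadening [12]. We show that the radiated field couples these resonances into a non-Hermitian matrix of Rosenzweig–Porter type, and we prove that its eigenvectors are fractal. No density threshold is needed. To our knowledge, this is the first proof of NEE modes for the point-dipole model. It neither confirms nor refutes the near-resonance exponents of Ref. [9].

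*Microscopic approach—* We set $k=1$. The atoms form a Poisson process $\Xi$ of density $\rho$ in a ball $B$ of radius $R$, so $N\asymp R^3$. The Green's matrix $\mathbb G$ has zero diagonal blocks and off-diagonal blocks $g(x_i-x_j)$, where

$$g(\mathbf r)=\frac{3e^{ir}}{2r}\Big[\Big(1+\frac ir-\frac1{r^2}\Big)\mathbb 1-\Big(1+\frac{3i}r-\frac3{r^2}\Big)\hat r\otimes\hat r\Big].$$

An eigenvalue $\Lambda$ has frequency $\omega_0-\Gamma_0\operatorname{Re}\Lambda/2$ and decay rate $\Gamma_0(1+\operatorname{Im}\Lambda)$.

An isolated pair with separation $a$ and axis $\hat a$ has simple eigenvalues $\pm g_\parallel$ and double eigenvalues $\pm g_\perp$. Here $g_\parallel=3e^{ia}(1-ia)/a^3$. As $a\to0$, $g_\perp\sim-g_\parallel/2$ and both imaginary parts tend to 1. The *bright* state $e=(\hat a,\hat a)/\sqrt2$ has eigenvalue $g_\parallel$. For large $E$, let $\Lambda_E$ be the value of $g_\parallel$ whose real part is $E$, and put

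$$b=R/E^2,\qquad K=(R/E)^4 .$$

These scales come from the golden rule. There are about $R^3/E^2$ bright pairs per unit of $E$, coupled with strength $1/R$. This suggests a broadening $b$, within which lie $K$ pairs.

**Theorem.** *There are absolute constants $C_0,s_0>0$ with the following property. Fix $\rho>0$ and $0<s<s_0$, and put $\epsilon=C_0s$. For a sufficiently small constant $y_0>0$, let*

$$\mathcal Z=\{z:\ |\operatorname{Re}z|\le K^\epsilon,\ |\operatorname{Im}z|\le y_0\}.$$

*As $R\to\infty$, for all $E\in[R^{1-s},2R^{1-s}]$ outside a deterministic set of relative length $o(1)$, the following hold with probability $1-o(1)$.*

*(a) The window $\Lambda_E+b\mathcal Z$ contains at least $cK^{1+\epsilon}$ eigenvalues of $\mathbb G$.*

*(b) Every normalized eigenvector $\Psi$ with eigenvalue in this window satisfies $\max_i|\Psi(x_i)|^2\le CK^{-1+\epsilon}$. All but $CK^{-\epsilon}$ of its weight lies on at most $CK^{1+5\epsilon}$ atoms.*

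Since $K\asymp N^{4s/3}$, part (b) and Hölder's inequality give, for $q>1$,

$$\sum_i|\Psi(x_i)|^{2q}=N^{-(q-1)D_q},\qquad \tfrac43s(1-\epsilon)-o(1)\le D_q\le\tfrac43s(1+5\epsilon)+o(1).\tag{1}$$

The same bounds hold for the dimension $D_1$ of the participation entropy. The case $q=2$ is the inverse participation ratio used in Ref. [9]. The number of modes in (a) is of the same order as the number of bright pair levels in that frequency interval.

Below, $c$ and $C$ may depend on $\rho$ and $s$, while $O(1)$ in an exponent is absolute. Set

$$\Delta=K^A,\quad \Theta=\Delta^{1/5},\quad W_0=K^{4\epsilon},\quad p=\lceil3A/\epsilon\rceil,\quad \chi=\rho/E,\quad \kappa^2=1+6\pi\chi .$$

We first choose a large absolute $A$. We then choose $C_0$ so large that $\Delta^{100p}\le R^{0.001}$, and $s_0$ so small that $\epsilon<0.01$. Errors $O(R^{-0.005})$ are called *negligible*, since they remain so small after all the sums over sites below. "W.h.p." means with probability $1-o(1)$.

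Tile space with cubes of side $R^{0.99}$. For two points $x,y$, let $r'$ and $\Pi'$ be the distance and transverse projector computed from the centres of their cubes. Define

$$T(x,y)=\frac{3\Pi'}{2r'}\,e^{i\kappa|x-y|}\,\mathbf 1(r'\ge R/\Theta).$$

The next statement eliminates all atoms except the resonant pairs. It is proved in the Supplemental Material.

**Proposition.** *For $E$ as in the Theorem, $\Xi$ splits into a background and $n\asymp K\Delta$ small clusters, called sites, each containing a close pair. Given the background and $n$, the following hold outside events of probability $o(1)$.*

*(i) The sites are described by independent, identically distributed variables $(\omega_j,d_j)$. The detuning $d_j$ is uniform on $[-\Delta,\Delta]$ and independent of the mark $\omega_j$. The mark includes the centre $x_j$ and axis $\hat a_j$ of the pair, whose joint density is at most $C$ times the uniform one.*

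*(ii) Define the symmetric matrix*

$$M_{jj}=D_j=d_j+\sigma(\omega_j),\qquad M_{ij}=2b^{-1}\hat a_i\cdot T(x_i,x_j)\hat a_j=:\alpha_{ij}e^{i\kappa|x_i-x_j|},$$

*where $\sigma$ is a complex function with $|\sigma|\le R$ and $\mathbb E|\sigma|\le K^{-1/5}$. Let $W$ be diagonal, with $W_j$ the largest number $2^mW_0$ not exceeding $\max(|\operatorname{Re}D_j|,W_0)$. For $|z|\le K$, the eigenvalues $\Lambda_E+bz$ of $\mathbb G$ are, with multiplicity, the zeros of $\det[M-z+\mathcal E(z)]$. Here $\mathcal E$ is analytic and $\|W^{-1/2}\mathcal EW^{-1/2}\|\le K^{-100}$.*

*(iii) The eigenvectors are $\Psi=\sum_j\psi_je_j+O(K^{-100}\|W^{1/2}\psi\|)$, where $\psi$ is a null vector of $M-z+\mathcal E(z)$.*

If one site is fixed and the other is random, elementary geometry gives

$$\mathbb P(K^{1/2}|\alpha|>t)\le Ct^{-3},\qquad \mathbb P(K^{1/2}|\alpha|\le t)\le Ct^{1/2}+o(1).\tag{2}$$

The first bound also holds for the envelope $\hat\alpha=3K^{-1/2}(R/r')\mathbf 1(r'\ge R/\Theta)\ge|\alpha|$. Uniformity of $d_j$ gives

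$$\mathbb P(W_j=w\mid\omega_j)\le2w/\Delta,\qquad \mathbb E(W_j^{-1}\mid\omega_j)\le C\Delta^{-1}\log K.\tag{3}$$

*Dephasing by propagation—* The entries of $M$ are not independent. The following estimate replaces independence.

**Lemma 1.** *If $|f|,|f'|\le1$ are supported in the ball of radius $2R$ and $q\ge1$, then $\big|\iint f(x)f'(y)e^{\pm iq|x-y|}dx\,dy\big|\le CR^5$.*

*Proof.* Cut the kernel off smoothly at distance of order $R$. In polar coordinates, its Fourier transform at wavenumber $k'$ is bounded by $C\int_{-1}^1R^3(1+R|q+k't|)^{-3}dt\le CR^2$. Apply Plancherel's theorem. ∎

Consider an average over two independent positions with densities $O(R^{-3})$. Suppose the integrand is $e^{im\kappa|x-y|}$, with $m\neq0$ an integer, times a bounded factor that separates in $x$ and $y$ once their cubes are specified. There are $O(R^{0.06})$ pairs of cubes, so the average is $O(R^{-0.9})$.

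Now remove site $j$, let $x$ be uniform in a cube, and put $\zeta_i=e^{i\kappa|x-x_i|}$. Call the remaining sites *generic* if, in every cube, every nontrivial monomial of degree at most $4p$ in the $\zeta_i^{\pm1}$ has average at most $R^{-1/2}$ in modulus. By Lemma 1, each such modulus has expectation $O(R^{-0.97})$. A union bound shows that genericity fails with probability at most $R^{-0.4}$.

For generic sites, moments of degree at most $4p$ agree with those of independent uniform phases. Khintchine's inequality for quadratic forms therefore gives

$$\mathbb E|\zeta^TF\bar\zeta-\operatorname{tr}F|^{2m}+\mathbb E|\zeta^TF\zeta|^{2m}\le C_m\|F\|_{\rm HS}^{2m}+R^{-0.4}\tag{4}$$

for $m\le p$ and any matrix $F$ with entries at most $\Delta^2$. By Proposition (i), upper bounds obtained for uniform $(x_j,\hat a_j)$ hold for the true law up to a constant factor.

*Spectral signatures of hybridization—* We use Girko's Hermitization [13], applied to eigenvectors as in Ref. [14]. For $\eta>0$ define

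$$\mathsf P=\eta\big[(M-z)^\dagger(M-z)+\eta^2\big]^{-1},\quad \mathsf Q=\eta^{-1}\mathsf P(M-z)^\dagger,\quad X=\eta\operatorname{tr}\mathsf P,$$

and $\mathcal L_\eta=\frac12\log\det[(M-z)^\dagger(M-z)+\eta^2]$. Thus $X$ is a smoothed count of the singular values below $\eta$.

A superscript $(j)$ denotes the minor without site $j$, and $\mathbf t=(M_{ij})_{i\ne j}$. Schur's formula for the Hermitian dilation of $M-z$, together with $M=M^T$, gives

$$\mathsf P_{jj}=\frac{u_j}{u_j^2+|\xi_j|^2},\quad \mathsf Q_{jj}=\frac{\bar\xi_j}{u_j^2+|\xi_j|^2},\quad \mathcal L_\eta-\mathcal L_\eta^{(j)}=\tfrac12\log(u_j^2+|\xi_j|^2),\tag{5}$$

where

$$u_j=\eta+\mathbf t^T\mathsf P^{(j)}\bar{\mathbf t},\qquad \xi_j=D_j-z-\Sigma_j,\qquad \Sigma_j=\mathbf t^T\mathsf Q^{(j)}\mathbf t.$$

Neither $u_j$ nor $\Sigma_j$ depends on $d_j$. The difference $\eta(\mathsf P-\mathsf P^{(j)})$ has rank at most 2 and norm at most 1.

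**Lemma 2.** *For all $z$ and $\eta$, $\mathbb EX\le CK\eta$. Let $0\le f\le1$ be a function of the mark, and put $X_f=\eta\sum_jf(\omega_j)\mathsf P_{jj}$. With probability at least $1-e^{-\log^2K}$,*

$$X_f\le CK\eta\,\mathbb Ef+C\log^2K.$$

*Proof.* We adapt the rank-one method of Ref. [15]. By (5), the average of $\mathsf P_{jj}$ over $d_j$ is at most $\pi/2\Delta$. This proves the first claim. Since $|X_f-X_f^{(j)}|\le2$,

$$\mathbb EX_f^{m+1}\le\sum_j\mathbb E\big[\eta f(\omega_j)\mathsf P_{jj}(X_f^{(j)}+2)^m\big]\le CK\eta\,\mathbb Ef\;\mathbb E(X_f+4)^m.$$

Hence $\|X_f\|_{L^{m+1}}\le\max(4m,CK\eta\,\mathbb Ef)$. Take $m=\lceil\log^2K\rceil$ and use Markov's inequality. ∎

From now on $z\in\mathcal Z$ and $K^{-1+\epsilon}\le\eta\le1$, unless stated otherwise. Call a minor *typical* if it is generic, $X^{(j)}\le CK\eta$, and its trace norm satisfies $\|\mathsf Q^{(j)}\|_1\le CK\log K$. The last bound follows from Lemma 2 at the dyadic multiples of $\eta$ up to $\Delta$. A minor is typical with probability at least $1-R^{-0.3}$.

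**Lemma 3.** *Given a typical minor, $\mathbb E|\Sigma_j|=o(1)$ and $\mathbb Eu_j\le C$. If also $X^{(j)}\ge(K\eta)^{1/2}$, then $u_j\ge cv$ with probability at least $3/4$, where $v=X^{(j)}/K\eta$.*

*Proof.* Let $\alpha=\operatorname{diag}(\alpha_{ij})_i$. Split it as $\alpha_\le+\alpha_>$ at the level $\lambda K^{-1/2}$. By (2), the entries satisfy $\mathbb E\alpha^2\le C/K$ and $\mathbb E\alpha_>^2\le C/\lambda K$.

For any fixed matrix $F$, the parts of $\alpha F\alpha$ containing $\alpha_\le$ have expected Hilbert–Schmidt norm at most $C\lambda\|F\|_{\rm HS}/K$. The singular value decomposition of $F$ bounds the remaining part by $C\|F\|_1/\lambda K$. Optimizing $\lambda$ gives

$$\mathbb E\|\alpha F\alpha\|_{\rm HS}\le CK^{-1}(\|F\|_{\rm HS}\|F\|_1)^{1/2}.$$

Both $\mathsf P^{(j)}$ and $\mathsf Q^{(j)}$ have squared Hilbert–Schmidt norm at most $Kv/\eta$, and $\|\mathsf P^{(j)}\|_1=Kv$. Condition on the cube and axis of site $j$ and apply (4). Up to negligible errors,

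$$\mathbb E|\Sigma_j|\le C(K\eta)^{-1/4}\log^{1/2}K,\qquad \mathbb E\Big|u_j-\eta-\sum_i\alpha_{ij}^2\mathsf P^{(j)}_{ii}\Big|\le Cv\min\{1,(X^{(j)})^{-1/4}\}.$$

The sum has mean at most $Cv$. By (2) and Markov's inequality, it exceeds $t^2v/2$ with probability at least $1-Ct^{1/2}-o(1)$. Take $t$ small. ∎

The key step is that $M-z$ has many small singular values, far below the golden-rule scale. The proof is a size-bias argument, in the spirit of Ref. [16].

**Lemma 4.** *If $y_0$ is small enough, then $X\ge cK\eta$ with probability at least $1-R^{-1/4}$.*

*Proof.* Put $x_*=c_*K\eta$. Call a minor *good* if it is typical and either $\eta=1$ or $X^{(j)}\ge(K\eta)^{1/2}$. Let $\delta$ be the probability that it is not good.

Given a good minor, average (5) over $d_j$. Using Lemma 3 and $\mathbb E|\sigma|=o(1)$, we find

$$n\,\mathbb E_j[\eta\mathsf P_{jj}]\ge cK\eta\,\frac{u_*}{u_*+y_0},$$

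where $u_*=1$ if $\eta=1$, and $u_*=cv$ otherwise. For small $c_*$ and $y_0$, the right side is at least $3(X^{(j)}+3)$ whenever $X^{(j)}\le x_*$.

Let $\Phi(x)=(x_*-x)_+^m$. Since $\Phi$ is nonincreasing and $|X-X^{(j)}|\le2$,

$$\mathbb E[X\Phi(X)]\ge\sum_j\mathbb E[\eta\mathsf P_{jj}\Phi(X^{(j)}+2)]\ge3\,\mathbb E[(X+1)\Phi(X+4)]-Cx_*^{m+1}\delta.$$

We also have $3\Phi(x+4)-\Phi(x)\ge\Phi(x)-C_m\mathbf 1(x\le x_*)$. Therefore

$$\mathbb P(X\le x_*/2)\le C_m(x_*^{1-m}+x_*\delta).$$

Fix $m$ so large that $x_*^{1-m}\le1/R$. This proves the claim at $\eta=1$.

For $\eta\le\eta'$ one has $X(\eta)\ge(\eta/\eta')^2X(\eta')$. So the claim at $\eta'$ implies $X^{(j)}(\eta)\ge(K\eta)^{1/2}$ for $\eta\ge K^{-\epsilon/4}\eta'$. We can thus descend in at most $\lceil4/\epsilon\rceil$ steps. Each multiplies the failure probability by at most $CK$, and $K^{4/\epsilon+2}R^{-0.3}\ll R^{-1/4}$. ∎

*Fractal dimension of eigenstates—* We first show that no site can carry a large weight.

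**Lemma 5.** *W.h.p., for every $z\in\mathcal Z$, every vector $\psi$ and every $j$,*

$$|\psi_j|^2\le CK^{-1+\epsilon}\|\psi\|^2+CK\|(M-z)\psi\|^2.$$

*Proof.* Take $\eta=K^{-1+\epsilon}$. Fix $z$, $j$, and the cube and axis of site $j$. By Lemma 4, $X^{(j)}\ge cK\eta$.

Apply Lemma 2 to the minor, with $f$ the indicator of $K^{1/2}|\alpha_{ij}|\le t$. For small $t$, (2) shows that these sites carry at most half of $X^{(j)}$.

Let $F=K\eta\,\alpha\mathsf P^{(j)}\alpha$, and let $F_1=\min(F,1)$ in the sense of functional calculus. Compress $F$ to the sites with $K^{1/2}|\alpha_{ij}|>t$. Interlacing gives $\operatorname{tr}F_1\ge t^2X^{(j)}/2\ge cK^\epsilon$. Moreover

$$K\eta\,u_j\ge\zeta^TF_1\bar\zeta,\qquad \|F_1\|_{\rm HS}^2\le\operatorname{tr}F_1 .$$

By (4), $u_j\ge c$ except with probability $CK^{-\epsilon p}+R^{-1/5}$. Then $\mathsf P_{jj}\le1/u_j\le C$.

Since $\epsilon p\ge3A$, this holds w.h.p. for all $j$ and all $z'$ in an $\eta$-net of $\mathcal Z$. Finally, Cauchy–Schwarz gives

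$$|\psi_j|^2\le\eta^{-1}\mathsf P_{jj}(z')\big(\|(M-z')\psi\|^2+\eta^2\|\psi\|^2\big).$$

Take $z'$ within $\eta$ of $z$. ∎

Next we confine the modes to nearly resonant sites. Call a link $ij$ *strong* if $\hat\alpha_{ij}^2>K^{-\epsilon}W_iW_j$. Let $\mathcal B$ be the set of endpoints of strong links. Let $V$ be the off-diagonal part of $W^{-1/2}MW^{-1/2}$ with the strong links deleted.

**Lemma 6.** *W.h.p., $\|V\|\le1/10$ and $\sum_{j\in\mathcal B}W_j\le K$.*

*Proof.* Expand $\mathbb E\operatorname{tr}(VV^\dagger)^p$. Suppose the phase of some link has nonzero net exponent in a term. Condition on the other sites, and specify the cubes and weights of the two endpoints. Lemma 1 then shows that the term is $O(R^{-0.9})$.

The other terms are exactly those that survive with independent uniform phases on the links. The noncommutative Khintchine inequality [17] bounds their sum by $C_pn\,\mathbb E\max_j(\sum_i|V_{ij}|^2)^p$.

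Given site $j$, the row sum consists of independent terms bounded by $K^{-\epsilon}$. By (2) and (3), its mean is at most $C\log K/W_0$. Its $p$th moment is thus at most $C_pK^{-\epsilon p}$. Since $n^2K^{-\epsilon p}\to0$, the first claim follows.

For the second, (2) and (3) give

$$\mathbb E\sum_{j\in\mathcal B}W_j^{1/2}\le CK^2\sum_{w,w'}ww'^{3/2}(K^{1-\epsilon}ww')^{-3/2}\le CK^{(1-\epsilon)/2}\log R,$$

where $w,w'$ run over the dyadic weights. So $\sum_{\mathcal B}W_j^{1/2}\le K^{1/2}$ w.h.p. Squaring proves the claim. ∎

*Proof of (b).* Let $\mathcal C=\mathcal B\cup\{j:W_j=W_0\}$, with complement $\mathcal O$. W.h.p., $|\mathcal C|\le CKW_0$ and $W_j\le K$ on $\mathcal C$.

For $|z|\le W_0$ and $j\in\mathcal O$ we have $|D_j-z|\ge W_j/2$, and no strong link meets $\mathcal O$. By Lemma 6, the $\mathcal O\mathcal O$ block of $W^{-1/2}(M-z+\mathcal E)W^{-1/2}$ has an inverse of norm at most 3. The $\mathcal O\mathcal C$ block has norm at most $1/9$. The same holds without $\mathcal E$. Hence the Schur complements on $\mathcal C$, denoted $\tilde S(z)$ with $\mathcal E$ and $S(z)$ without it, satisfy

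$$\|\tilde S-S\|\le CK^{-99}.\tag{6}$$

Let $\psi$ be a normalized null vector of $M-z+\mathcal E$. Extend $\psi_{\mathcal C}$ to a vector $\psi'$ by solving the equations of $M-z$ on $\mathcal O$. Both $\psi'-\psi$ and $(M-z)\psi'$ are $O(K^{-99})$. Lemma 5 therefore gives $|\psi_j|^2\le CK^{-1+\epsilon}$.

The block bounds also give $\|W^{1/2}\psi_{\mathcal O}\|\le\|W^{1/2}\psi_{\mathcal C}\|$. Consequently

$$\sum_jW_j|\psi_j|^2\le2W_0+CK^{-1+\epsilon}\sum_{j\in\mathcal B}W_j\le CW_0 .$$

The sites with $W_j>K^\epsilon W_0$ thus carry weight at most $CK^{-\epsilon}$. W.h.p. there are at most $CK^{1+5\epsilon}$ other sites. Proposition (iii) transfers both bounds to $\Psi$. ∎

*Number of fractal modes—* We now prove (a). Write $z=x+iy$, and set $w=K^\epsilon$ and $\eta=K^{-1/2}$. Let $f=\theta(x/w)\theta(y/y_0)$, where $\theta$ is smooth, even, nonincreasing in $|t|$, equal to 1 for $|t|\le1/2$ and zero for $|t|\ge1$. Put

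$$\mathcal N_\eta=\int\mathcal L_\eta\,\nabla^2f\,d^2z.$$

Then $\mathcal N_0/2\pi$ is the sum of $f$ over the eigenvalues of $M$.

We have $|\partial_x\mathcal L_\eta|\le\|\mathsf Q\|_1$, whose mean is at most $CK\log K$ by Lemma 2. By (5),

$$\partial_y\mathcal L_\eta=\operatorname{Im}\operatorname{tr}\mathsf Q=\sum_j\frac{y_j}{u_j^2+|\xi_j|^2},\qquad y_j=y-\operatorname{Im}[\sigma(\omega_j)-\Sigma_j].$$

The average of the $j$th term over $d_j$ has the sign of $y_j$ and modulus at most $\pi/2\Delta$. Take $y_0/2\le|y|\le y_0$. By Lemma 3, $|y_j-y|\le y_0/4$ w.h.p., and the modulus is at least $c/\Delta$ with probability at least $1/2$. Hence $\operatorname{sgn}(y)\,\mathbb E\partial_y\mathcal L_\eta\ge cK$. Integration by parts gives

$$\mathbb E\mathcal N_\eta\ge cKw-CK\log K.$$

To bound the variance, use (5) and $\int\nabla^2f=0$:

$$\mathcal N_\eta-\mathcal N_\eta^{(j)}=\frac12\int\nabla^2f\,\log\frac{u_j^2+|\xi_j|^2}{1+d_j^2}\,d^2z.$$

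The integral over $d_j$ of the squared logarithm is at most $C(w+u_j+|\Sigma_j|+|\sigma|)\log^2R$. Its mean is at most $Cw\log^2R$, since atypical minors contribute negligibly. The Efron–Stein inequality gives $\operatorname{Var}\mathcal N_\eta\le CKw^3\log^2R=o(K^2w^2)$.

Finally, $\mathcal L_\eta-\mathcal L_0=\int_0^\eta X(\eta')d\eta'/\eta'$ has mean at most $CK^{1/2}$. So $\mathcal N_0\ge cKw$ w.h.p.

It remains to restore $\mathcal E$. The $\mathcal O\mathcal O$ blocks are invertible, so we only need to compare $\log|\det S|$ with $\log|\det\tilde S|$ on $|z|\le W_0$.

By (2), (3) and Markov's inequality, both matrices have norm at most $K^3$ w.h.p. By Lemma 2, $\|(M-z)^{-1}\|\le K^{20}$ outside a set of area $K^{-18}$, w.h.p. The same bound then holds for its block $S^{-1}$. Outside that set, (6) shows that the two logarithms differ by at most $K^{-70}$, and both are bounded in modulus by $K^2$.

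Both are subharmonic and at most $K^2$ on the whole disc. The Riesz representation then bounds their $L^2$ norms on the half-size disc by $K^3$. The exceptional set contributes $O(K^{-6})$ to the integral against $\nabla^2f$. This proves (a). ∎

*Conclusions—* Light scattered by uncorrelated point dipoles in 3D has NEE quasimodes in the thermodynamic limit at every density. The near field of close pairs supplies nearly real diagonal disorder, and the far field supplies the hopping. The fractal dimension is positive throughout an interval of the detuning exponent $s$, and it vanishes linearly as $E$ approaches $kR$.

The result has definite limits. The window moves away from resonance as the sample grows, and it holds a vanishing fraction of the spectrum. Equation (1) concerns typical samples, and $s_0$ is very small. The golden-rule count suggests $D_q=4s/3$ over a much wider range, which we have not proved. Scalar waves are not covered. A minimum interatomic distance, as imposed in the revised version of Ref. [9], removes these modes. Whether a fractal phase persists near resonance remains open.

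## Supplemental Material: proof of the Proposition

**1. The mean medium.** Fix a small $r_1\le1/4$ depending only on $\rho$. Let $G_q=6\pi(\nabla\times\nabla\times-q^2-i0)^{-1}$. Then $G=G_1$ has kernel $g$ away from the origin.

Choose a smooth isotropic kernel $\bar g$ that equals $g$ for $r\ge r_1$ and vanishes near 0. Let $\bar G$ be convolution with $\bar g$. The operator $L=\bar G-G$ has range $r_1$ and is bounded on $L^2$. By adding a radial bump to $\bar g$, we make the transverse symbol of $L$ vanish at wavenumber 1.

Write $\bar g_y=\bar g(\cdot-y)=G\varphi_y$, where $\varphi_y$ is smooth and supported within $r_1$ of $y$. Beyond that distance, $G_\kappa\varphi_y$ is $1+O(\chi)$ times the kernel of $G_\kappa$. Also $\varphi_x^T(G_\kappa-G)\varphi_y=O(\chi)$ uniformly.

On $L^2(B)$, define $\mathcal F=(1-\chi\bar G)^{-1}$ and $g_e(\cdot,y)=\mathcal F\bar g_y$. With $h_x=R+1-|x|$, we claim

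$$\|\mathcal F\|\le CK^{1/4},\qquad\|g_e(\cdot,y)-G_\kappa\varphi_y\|_{L^2(B)}\le C,\qquad|g_e(x,y)-\bar g(x-y)|\le\frac{C\chi R^{1/2}\log R}{(h_xh_y)^{1/4}}.\tag{S1}$$

We start from the ball $B'$ of radius $R'=R+1$ and permittivity $\kappa^2$. Inside it, the Green operator is $G'=G_\kappa+\mathcal K$, with [18]

$$\mathcal K=6\pi i\kappa\sum r_{l\tau}\,\Phi_{lm\tau}\otimes\Phi_{lm\tau}.$$

The $\Phi$ are the real regular vector spherical waves, and $\tau$ labels the polarization. Let $\mathsf j(t)=tj_l(t)$, $\mathsf h(t)=th_l^{(1)}(t)$ and $\mathsf b=\mathsf h'/\mathsf h$. Matching the fields at $t=\kappa R'$ gives

$$r_{l\tau}=-\frac{\delta\,\mathsf h^2}{i+\delta\,\mathsf j\mathsf h},\qquad\delta=\kappa^{\mp1}\mathsf b(R')-\mathsf b(t).$$

Put $\nu=l+\frac12$ and

$$\mathsf m(t)=(|1-\nu^2/t^2|+t^{-2/3})^{1/2},\qquad I(t)=\int_t^{\max(t,\nu)}(\nu^2/t'^2-1)^{1/2}dt'.$$

For $t\ge1$, the uniform Bessel asymptotics [19] give $\mathsf m\mathsf j^2+\mathsf j'^2/\mathsf m\le Ce^{-2I}$ and $\mathsf m|\mathsf h|^2\le Ce^{2I}$. They also give $|\mathsf b|\le C\mathsf m(t)$ on the complex disc of radius $ct\min(1,\mathsf m^2)$ about $t$.

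Cauchy's estimate yields $|\delta|\le C\chi(\mathsf m+1/\mathsf m)$. Thus $|\delta\mathsf j\mathsf h|\le C\chi R^{2/3}=o(1)$, and

$$|r_{l\tau}|\le C\chi(1+\mathsf m^{-2})e^{2I(t)}.$$

The angular mean of $|\Phi|^2$ at $t'=\kappa|x|$ is at most $Ct'^{-2}(\mathsf m+1/\mathsf m)e^{-2I}$, evaluated at $t'$. So $\|\Phi\|^2_{L^2(B')}$ is at most $Ct\mathsf m$ for $\nu\le t$, and at most $C(1+\mathsf m^{-2})e^{-2I(t)}$ otherwise. By orthogonality, $\|\mathcal K\|\le C\chi R^{4/3}$.

For $|x|>R/2$ and $h_x\ge1/2$, use the addition theorem and set $\varkappa=1-\nu^2/t^2$. With $\varkappa_x=1-|x|^2/R'^2\asymp h_x/R$,

$$\sum|r_{l\tau}||\Phi_{lm\tau}(x)|^2\le C\chi+C\chi\int_{-1}^1\frac{d\varkappa}{(|\varkappa|+R^{-2/3})|\varkappa-\varkappa_x|^{1/2}}\le C\chi\sqrt{R/h_x}\,\log R.$$

The first term collects the channels $\varkappa<-1$, which are damped by $e^{-c\nu/t}$. For $|x|\le R/2$ the sum is $O(\chi)$, because channels with $\nu>0.6R$ are exponentially small. Cauchy–Schwarz now bounds $\varphi_x^T\mathcal K\varphi_y$ by the last expression in (S1), and gives $\|\mathcal K\varphi_y\|_{L^2(B')}\le1$.

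Next we remove the shell $Z=B'\setminus B$. After a smooth cutoff at distance of order $R$, the symbol of $G_\kappa$ at wavenumber $q$ is $O(1+(|q-\kappa|+1/R)^{-1})$. Hence $\|G'\|_{L^2(B')}\le CR$. Factor this symbol bound into square roots, expand in spherical harmonics, and use $\mathsf j^2\le Ct^{1/3}$. This gives $\|1_ZG'1_{B'}\|\le CR^{2/3}\log R$. Also $\|1_ZG'\varphi_y\|^2\le C\log R$.

The Green operator of the dielectric ball $B$ is

$$G_B=G'-\chi G'1_Z(1+\chi1_ZG'1_Z)^{-1}1_ZG'.$$

It therefore has norm $O(R)$ on $B'$. The last term changes $G'\varphi_y$ by $o(1)$ in $L^2(B')$, and changes $\varphi_x^TG'\varphi_y$ by $O(\chi\log R)$.

Finally we include $L$. On $L^2(B)$, $(1-\chi G)^{-1}=1+\chi G_B$ has norm $O(K^{1/4})$. Since $\chi K^{1/4}\to0$, so does $\mathcal F$. With $f_y=1_BG_B\varphi_y$, the resolvent identity gives

$$g_e(\cdot,y)=f_y+\chi\mathcal F1_BLf_y,$$

$$g_e(x,y)-\bar g(x-y)=\varphi_x^T(G_B-G)\varphi_y+\chi^2g_e(\cdot,x)^T1_BLf_y.$$

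The transverse symbol of $L$ at $\kappa$ is $O(\chi)$, and $1_BL1_{B^c}$ involves only the shell. Thus $\|1_BLf_y\|\le C\log R$, which proves (S1).

**2. Density fluctuations.** Let $\bar G_\Xi$ be the matrix $\bar g(x_l-x_m)$ on all atoms. Define

$$\mathcal R_\Xi=(E-\bar G_\Xi)^{-1},\qquad g_\Xi(x,y)=\bar g(x-y)+\bar g_x^T\mathcal R_\Xi\bar g_y.$$

Put $\varpi(q)=(1+|q|)^{-4}[1+(||q|-1|+1/R)^{-1}]$. Let $v_x=\varpi^{1/2}e^{-iq\cdot x}$, viewed as a map from $\mathbb C^3$ to $L^2(dq;\mathbb C^3)$. Then

$$\|v_x\|^2\le C\log R,\qquad\Big\|\int_Bv_xv_x^\dagger dx\Big\|\le CR.$$

On $B$ we have $\bar g(x-y)=v_x^\dagger J_0v_y$ with $\|J_0\|\le C$. By (S1), $g_e=v_x^\dagger Jv_y$ with $\|J\|\le CK^{1/2}$. Set

$$Y=E^{-1}\Big(\sum_lv_{x_l}v_{x_l}^\dagger-\rho\int_Bv_xv_x^\dagger dx\Big).$$

The summands have norm $O(\log R/E)$. Their variance has norm $O(R\log R/E^2)$ and trace polynomial in $R$. The intrinsic-dimension Bernstein inequality [20] gives $\|Y\|\le R^{-0.49}$ w.h.p. Let $\Omega$ be the event $\|Y\|\le2R^{-0.49}$. The factor 2 allows us to delete a few clusters below.

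On $\Omega$, $\mathcal R_\Xi$ exists and $g_\Xi=\sum_{m\ge0}v_x^\dagger J(YJ)^mv_y$. Writing $\langle\cdot\rangle$ for a uniform average over $x\in B$, this series and (S1) give

$$\|E\mathcal R_\Xi\|\le K,\qquad|g_\Xi|\le C,\qquad\sup_y\langle|g_\Xi-T|^2\rangle\le\frac C{R^2\Theta},\qquad\sup_y\langle|g_\Xi|^2\rangle\le\frac C{R^2}.\tag{S2}$$

We also need a pointwise estimate. By (S1), $\|g_e(\cdot,y)\|_4\le C$, $\|g_e(\cdot,y)\|_2^2\le CR$, and $|g_e(x,x)|\le R^{-0.4}$. The terms of the series are bounded as follows.

- The term $m=1$ is a compensated Poisson integral, with variance $O(E^{-2})$.
- The term $m=2$ is a double Wiener–Itô integral, with variance $O(RE^{-4})$ by Schur's test, plus a sum over coincident atoms of root mean square $O(R^{0.6}E^{-2})$.
- The terms $m\ge3$ sum to $O(R^{-1.4})$ on $\Omega$.

Consequently

$$\mathbb E\big[1_\Omega|g_\Xi(x,y)-\bar g(x-y)|^2\big]\le C\chi^2(R/h_x+R/h_y)\log^2R.\tag{S3}$$

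**3. Clusters.** Link atoms at distance at most $r_1$, and call the connected components clusters. Their intensity is at most $\mu(dU)=\rho^{|U|}\prod dx/|U|!$, by the Mecke formula [21]. We have $\mu\le dx\otimes\mu_0$, where $\mu_0$ is a measure on shapes.

For small $r_1$, counting spanning trees shows that $\mu_0$ has exponential tails in $|U|$. Requiring a further link of a spanning forest to be shorter than $a$ costs a factor $Ca^3$, times a power of $|U|$.

Call a link *short* if its length is at most $R^{-0.33}$. W.h.p., every cluster has at most $\log^2R$ atoms, of which at most six belong to short links. We discard all other shapes. A cluster is *regular* if it has at most one short link.

Let $H_U$ be the Green's matrix of $U$, and $\mathcal R_U=(\Lambda-H_U)^{-1}$ for $|\Lambda-\Lambda_E|\le b\Delta^{1/2}$. Note that $\|\operatorname{Im}H_U\|_{\rm HS}\le C|U|$.

Suppose a regular cluster contains a pair with $|\operatorname{Re}g_\parallel(a)-E|\le E/10$. Call it *bright*. Let $h$ be the coupling of $e$ to its orthogonal complement, and $H^\perp$ the complementary block. Then $\|h\|/E\le R^{-0.008}$ and $\|(\Lambda-H^\perp)^{-1}\|\le C/E$. Schur's formula gives

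$$\|\mathcal R_U\|\le\frac C{|\Lambda-\lambda_U|}+\frac CE,\qquad\lambda_U(\Lambda)=g_\parallel(a)+h^T(\Lambda-H^\perp)^{-1}h.$$

Differentiating with the other atoms, the centre and the axis held fixed,

$$\partial_\Lambda\lambda_U=O(R^{-0.008}),\qquad\partial_a\lambda_U=g_\parallel'(a)\,[1+O(R^{-0.008})].\tag{S4}$$

Define $d=[\operatorname{Re}\lambda_U(\Lambda_E)-E]/b$. The *sites* are the bright clusters with $|d|\le\Delta$. The *background* $\Xi'$ is the union of all other clusters.

For sites, replace $\mathcal R_U$ by zero. For every cluster define

$$t_U=\mathsf S_U[\mathcal R_U-(E-\bar G_U)^{-1}]\mathsf S_U,\qquad\mathsf S_U=1-\bar G_U/E,\qquad\beta_U=\sup_\Lambda\|t_U\|.$$

We claim that, for all $E$ outside a set of relative length $o(1)$, and after discarding shapes that w.h.p. do not occur,

$$\beta_U\le C/b\Delta,\qquad\int|U|^4\beta_U\,d\mu_0\le K/E^2.\tag{S5}$$

If $\|H_U\|\le E/2$, then $\beta_U\le C(\|H_U\|+|U|)/E^2$. This integrates to $O(E^{-2}\log R)$.

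The remaining shapes have measure at most $E^{-1}\log^CR$, and satisfy $\beta_U\le C(\sup\|\mathcal R_U\|+1/E)$. Let $\delta_U$ be the distance from $E$ to the spectrum of $\operatorname{Re}H_U$. There are four cases.

- If $\delta_U\ge\log^3R$, then $\|\mathcal R_U\|\le2/\delta_U$. Averaged over $E$, the integral is at most $E^{-2}\log^CR$. The complementary shapes have average measure of the same order.

- For bright background clusters, $\|\mathcal R_U\|\le C/b|d|+C/E$ with $|d|>\Delta$. By (S4), $bd$ has density $O(E^{-2})$, so the integral is again at most $E^{-2}\log^CR$.

- The other regular clusters with $\delta_U<\log^3R$ resonate through the doublet $-g_\perp$. The Schur complement on that doublet has imaginary part $2+o(1)$. Hence $\|\mathcal R_U\|\le C$.

- Irregular clusters with $\delta_U<\log^3R$ have total $\mu$-measure at most $R^{0.011}$, on average over $E$. Those with an eigenvalue whose real part is within $R^{-0.02}$ of $E$ have average measure $o(1)$, and we discard them. For the others, $H_U$ is a real symmetric matrix of rank at most 18 plus a matrix of norm $o(E)$. So at most 18 eigenvalues exceed $E/2$ in modulus. In the Schur triangular form, the off-diagonal part has norm at most $C\|\operatorname{Im}H_U\|_{\rm HS}$. Back substitution gives $\|\mathcal R_U\|\le(R^{0.02}\log^CR)^{18}\le R^{0.4}$.

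Markov's inequality in $E$ completes the proof of (S5).

**4. Propagation through the background.** Let $\mathcal R'=(\Lambda-\mathbb G_{\Xi'})^{-1}$, extended by zero, and put $g'(x,y)=\bar g(x-y)+\bar g_x^T\mathcal R'\bar g_y$. These depend only on $\Xi'$.

Between distinct clusters, $g=\bar g$. With $t=\bigoplus t_U$, the resolvent identity gives

$$\mathcal R'=\mathcal R_\Xi+E^2\mathcal R_\Xi\,t(1-\tilde Gt)^{-1}\mathcal R_\Xi,\qquad\tilde G=E^2\Big[\mathcal R_\Xi-\bigoplus_U(E-\bar G_U)^{-1}\Big].\tag{S6}$$

Moreover, $E\mathcal R_\Xi\bar g_y=g_\Xi(\cdot,y)$ on the atoms.

In this step we measure kernels in units of $b$, and $t$ and $\beta$ in units of $1/b$. Since $1/R=bK^{-1/2}$ and $R^3/E^2=K/b$, we have

$$\beta\le C/\Delta,\qquad\int|U|^4\beta\,d\mu\le CK^2,\qquad|T|\le C\Theta,\qquad\langle|g_\Xi-T|^2\rangle\le C/\Theta.$$

Give each atom the weight $\beta$ of its cluster, and set $\mathcal M=\beta^{1/2}\tilde G\beta^{1/2}$. We show that w.h.p.

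$$\|\mathcal M\|\le K^{O(1)}\Delta^{-1/20}.\tag{S7}$$

For a set $U$ of atoms, Schur's formula gives $(\mathcal R_\Xi)_{UU}=(E-g_{\Xi\setminus U}|_U)^{-1}$. A diagonal block of $\tilde G$ is therefore bounded by twice the corresponding block of $g_{\Xi\setminus U}-\bar g$. An off-diagonal block equals that of $g_{\Xi\setminus(U\cup U')}$, up to a negligible relative error.

Apply the Mecke formula with (S2) and (S3). The diagonal blocks of $\mathcal M$ have expected squared Hilbert–Schmidt norm at most $K^{O(1)}/\Delta$. Replacing the other blocks by those of $\mathcal M_T=\beta^{1/2}T\beta^{1/2}$ costs $K^{O(1)}/\Theta$ in the same sense.

Now expand $\mathbb E\operatorname{tr}(\mathcal M_T\mathcal M_T^\dagger)^2$. Terms with a repeated cluster contain an extra factor $\beta$, and total at most $K^{O(1)}\Theta^4/\Delta$. For four distinct clusters, condition on two adjacent ones. The other two are at distance at least $R/2\Theta$, so the void probability and exclusion constraints in the Mecke formula factorize between them. Lemma 1 makes these terms negligible. This proves (S7).

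Write $t=\beta^{1/2}O\beta^{1/2}$, with $\|O\|\le1$, and $\mathcal X_y=\beta^{1/2}g_\Xi(\cdot,y)$. Equation (S6) gives

$$g'(x,y)-g_\Xi(x,y)=\mathcal X_x^TO(1-\mathcal MO)^{-1}\mathcal X_y.$$

By (S2), w.h.p. $\langle\|\mathcal X_x\|^2\rangle\le K^{O(1)}$. Replacing $g_\Xi$ by $T$ changes $\mathcal X_x$ by $K^{O(1)}/\Theta$ in mean square. With (S7), it remains to bound

$$\sum_UT(x,U)\,t_U\,T(U,y).$$

We need this for independent $x,y$, and for $y=x+\ell$ with $|\ell|\le\log^3R$. In the mean square, equal clusters contribute at most $K^{O(1)}\Theta^4/\Delta$.

For distinct clusters $U,U'$, fix $U'$ and apply Lemma 1 to $x$ and an atom $x_l\in U$. For independent $x,y$, the phase is $e^{i\kappa|x-x_l|}$. In the second case, expand $|x+\ell-x_m|$, for $x_m\in U$, to first order about $|x-x_l|$. Freeze the direction at its value between the cubes, at negligible cost. The phase becomes $e^{2i\kappa|x-x_l|}$. In both cases the contribution is negligible.

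The sum is analytic in $\Lambda$. Its mean square on a circle therefore controls its supremum on $|\Lambda-\Lambda_E|\le Kb$.

We conclude that w.h.p. the background satisfies the following bounds, with suprema over that disc:

$$\begin{aligned}
&\langle\sup|g'(x,y)-T(x,y)|^2\rangle_{x,y}\le K^{O(1)}\Delta^{-1/10},\\
&\langle\sup|g'_\Lambda-g'_{\Lambda_E}|(x,x+\ell)\rangle\le K^{O(1)}\Delta^{-1/20},\\
&\langle|g'_{\Lambda_E}-\bar g|(x,x+\ell)\rangle\le K^{-0.24},\\
&\langle\sup\|\mathcal R'\bar g_x\|^2\rangle\le K^{O(1)}/\Delta .
\end{aligned}\tag{S8}$$

In the middle two lines, $\ell$ may be averaged against any prescribed distribution on $|\ell|\le\log^3R$. The third line uses (S3) and $\chi/b=\rho K^{-1/4}$. The last follows from (S2), (S6) and $\beta\le C/\Delta$. These also give $\|\mathcal R'\|\le R$ in the original units.

**5. The resonant pairs.** The Poisson density factorizes over clusters. Given $\Xi'$, the sites therefore form a Poisson process with intensity $\mu$, restricted to sites not linked to $\Xi'$, and conditioned on being mutually unlinked. That conditioning has negligible effect.

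For small $r_1$, at least half of $B$ is available to isolated pairs. By (S4), the total intensity is of order $R^3b\Delta/E^2=K\Delta$.

The mark $\omega$ consists of the centre, the axis and the other atoms of the cluster. Its law is at most $C$ times a law, independent of $\Xi'$, in which the centre and axis are uniform and the shape is independent of the centre.

At fixed mark, the separation $a$ varies by less than $R^{-2}$ as $d$ ranges over $[-\Delta,\Delta]$. This affects the geometric constraints for a negligible fraction of marks. By (S4), the Jacobian is constant up to a negligible relative error. Coupling with an exactly uniform $d$ proves (i).

Eliminating $\Xi'$ leaves the matrix $\Lambda-\bigoplus_jH_{U_j}-\mathcal V$. The blocks of $\mathcal V$ are $g'$ between different sites and $g'-\bar g$ within a site. By (S8), $\|\mathcal V\|\le b\Delta^{O(1)}$ w.h.p.

We may evaluate $\mathcal V$ at the separations for which $d_j=0$. Indeed, w.h.p. no unit cube holds more than $\log R$ atoms, so this displacement changes $\bar g_x$ by at most $R^{-1.4}$ in $\ell^2(\Xi')$. By $\|\mathcal R'\|\le R$ and the last line of (S8), it changes $\mathcal R'\bar g_x$ and $\mathcal V/b$ negligibly.

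Next eliminate the complement of the vectors $e_j$, whose inverse is $O(1/E)$. Up to errors that are negligible in units of $b$, this leaves

$$[\Lambda-\lambda_{U_j}(\Lambda_E)]\delta_{ij}-e_i^T\mathcal V_{ij}e_j .$$

Define, at $d=0$,

$$b\,\sigma(\omega_j)=i\operatorname{Im}[\lambda_{U_j}(\Lambda_E)-\Lambda_E]+e_j^T\mathcal V_{jj}(\Lambda_E)e_j.$$

By (S4), the first term depends negligibly on $d$. It is at most $C|U|\|h\|/E$, because $\operatorname{Im}H_U=O(|U|)$. Its mean is therefore at most $E^{-1}\log^CR$, and $1/Eb=K^{-1/4}$. Together with (S8), this gives $\mathbb E|\sigma|\le K^{-1/5}$. Truncating $\sigma$ at $R$ changes nothing w.h.p.

Off the diagonal, replace $g'$ by $T$ and move each atom of a pair to the pair's centre. This gives $M_{ij}$.

Collect all errors in $\mathcal E$. By (3), $\sum_jW_j^{-1}$ has conditional mean $O(K\log K)$ given the marks. Bound the off-diagonal part of $W^{-1/2}\mathcal EW^{-1/2}$ in Hilbert–Schmidt norm, and its diagonal part in trace norm. By (S8) and Markov's inequality, both are at most $K^{O(1)}\Delta^{-1/20}$ w.h.p. This is below $K^{-100}$ for large $A$. All eliminated blocks are invertible and analytic, so multiplicities are preserved. This proves (ii).

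On the sites, an eigenvector equals $\sum_j\psi_je_j$ up to a negligible error. On the background it equals $\mathcal R'\sum_j\bar g(\cdot,U_j)\Psi_{U_j}$. Up to a negligible error, Cauchy–Schwarz bounds its squared norm there by

$$\|W^{1/2}\psi\|^2\sum_jW_j^{-1}\|\mathcal R'\bar g(\cdot,U_j)\|^2\le K^{O(1)}\Delta^{-1}\|W^{1/2}\psi\|^2$$

w.h.p., where we used (3) and (S8). This proves (iii). ∎

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).
3. S. E. Skipetrov and I. M. Sokolov, Phys. Rev. Lett. **112**, 023905 (2014).
4. V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, and M. Amini, New J. Phys. **17**, 122002 (2015).
5. P. von Soosten and S. Warzel, arXiv:1709.10313.
6. G. Cipolloni, L. Erdős, and J. Henheik, arXiv:2607.02446.
7. G. De Tomasi and I. M. Khaymovich, Phys. Rev. B **106**, 094204 (2022).
8. X. Deng, B. L. Altshuler, G. V. Shlyapnikov, and L. Santos, arXiv:1604.03820.
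9. M. Prado, R. Bachelard, R. Kaiser, and F. A. Pinheiro, arXiv:2510.20346.
10. E. J. Heller, Phys. Rev. Lett. **77**, 4122 (1996).
11. M. Rusek, J. Mostowski, and A. Orłowski, Phys. Rev. A **61**, 022704 (2000).
12. F. Andreoli, M. J. Gullans, A. A. High, A. Browaeys, and D. E. Chang, arXiv:2006.01680; S. Grava, Y. He, S. Wu, and D. E. Chang, arXiv:2108.09268.
13. V. L. Girko, Theory Probab. Appl. **29**, 694 (1985).
14. J. Alt, L. Erdős, and T. Krüger, Ann. Appl. Probab. **28**, 148 (2018).
15. J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. **135**, 201 (2009).
16. S. Ghosh and L. Goldstein, Probab. Theory Relat. Fields **149**, 271 (2011).
17. F. Lust-Piquard and G. Pisier, Ark. Mat. **29**, 241 (1991).
18. C.-T. Tai, *Dyadic Green Functions in Electromagnetic Theory*, 2nd ed. (IEEE Press, 1994).
19. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 11.
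20. S. Minsker, Stat. Probab. Lett. **127**, 111 (2017); J. A. Tropp, Found. Trends Mach. Learn. **8**, 1 (2015).
21. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
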